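\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\Vol{\mathop{\rm Vol}\nolimits}
\def\diam{\mathop{\rm diam}\nolimits}
\def\Hess{\mathop{\rm Hess}\nolimits}
\def\ent{\mathop{\rm ent}\nolimits}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\ep{\varepsilon}
\def\PROOF{\noindent{\em Proof}\,: }
\def\QED{~\hfill~$\diamond$\vspace{5mm}}

\begin{document}
\title{Counting geodesics in a conformal class and minimal entropy of geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed simply connected $n$-manifold that is rationally hyperbolic. Every smooth metric $g$ on $M$ has positive topological entropy, but Paternain and Petean showed that the infimum of $h_{top}(g)\Vol(g)^{1/n}$ is often zero.

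We prove that this cannot happen inside a conformal class. For each conformal class there is $c>0$ such that all its metrics satisfy
\[ h_{top}(g)\Vol(g)^{1/n}\geq c. \]
The same bound holds for the growth rate of the number of geodesics between any two non-conjugate points. This follows from a general inequality that bounds entropy from below in terms of loop space homology and a Sobolev norm, with a sharp threshold for the exponent. On spheres, by contrast, the infimum is zero in every conformal class.
\end{abstract}

\section{\em Introduction}

Throughout, $M$ is a closed connected manifold of dimension $n\geq2$, and all metrics are $C^\infty$. For a metric $g$ we write $h_{top}(g)$ for the topological entropy of the geodesic flow, and $n_T(p,q)$ for the number of geodesics from $p$ to $q$ of length at most $T$. Ma\~n\'e's formula \cite{M} states that
\begin{equation}
h_{top}(g)=\lim_{T\to\infty}\frac1T\log\int_{M\times M}n_T(p,q)\,dp\,dq. \label{mane}
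\end{equation}
Burns and Paternain \cite{BP} showed that the integral cannot be replaced by the value of $n_T$ at a typical pair. Lower bounds that come from topology do hold pair by pair, and they are among the main applications of (\ref{mane}).

These bounds rest on a theorem of Gromov \cite{G}. If $M$ is simply connected, every class in $H_i(\Omega M)$ is carried by loops of length at most $C(g)\,i$. Suppose that $M$ is also {\em rationally hyperbolic}, that is, $\pi_*(M)\otimes\Q$ is infinite dimensional. (For $n=4$ this means $b_2\geq3$.) Then the homology of $\Omega M$ grows exponentially \cite{FHT}, and Morse theory gives $h_{top}(g)>0$; see \cite{P}. Paternain and Petean \cite{PP2} extended the argument to many manifolds with infinite fundamental group.

Gromov's $C(g)$ is essentially a Lipschitz constant, so this argument says little about the size of the normalized entropy
\[ \ent(g)=h_{top}(g)\Vol(g)^{1/n}. \]
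The infimum of $\ent$ over all metrics is the {\em minimal entropy} of $M$. It vanishes for all simply connected $5$-manifolds, and for all connected sums of copies of $\pm{\bf CP}^2$, $S^2\times S^2$ and the K3 surface \cite{PP1}. Most of these manifolds are rationally hyperbolic.

The classical lower bounds for $\ent$ come from the fundamental group. Katok \cite{K} proved that a negatively curved locally symmetric metric minimizes $\ent$ in its conformal class. Besson, Courtois and Gallot \cite{BCG} later removed the restriction to a conformal class. Their methods give nothing for simply connected manifolds. If we put
\[ E(M,[g_0])=\inf\{\ent(g): g\hbox{ is conformal to }g_0\}, \]
two questions arise.
\medskip

\noindent{\bf Question I.} {\em If $M$ is rationally hyperbolic, is $E(M,[g_0])>0$ for every conformal class?}
\medskip

\noindent{\bf Question II.} {\em Does every manifold carry some conformal class with $E(M,[g_0])>0$?}
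\medskip

Our main result is that the answer to Question I is yes. Thus the collapse of entropy found in \cite{PP1} requires the conformal structure to degenerate. More precisely, let $\rho_g(x)$ be the largest $g$-length of a $g_0$-unit vector at $x$. We prove in Theorem \ref{conformal} that for each $s>n-2$ there is $c>0$ such that {\bf every} metric $g$, conformal to $g_0$ or not, satisfies
\begin{equation}
h_{top}(g)\geq\frac{c}{\|\rho_g\|_{L^s(g_0)}}. \label{intro}
\end{equation}
For $g$ conformal to $g_0$ and $s=n$, the denominator is $\Vol(g)^{1/n}$. The right hand side of (\ref{intro}) also bounds the growth rate of $n_T(p,q)$ for every non-conjugate pair. In addition, $E(M,[g_0])>0$ for all the manifolds with infinite fundamental group to which the criterion of \cite{PP2} applies. As far as we know, (\ref{intro}) was previously available for simply connected manifolds only with $s=\infty$, where it follows from Gromov's theorem.

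The answer to Question II is no. We prove in Theorem \ref{spheres} that $E(S^n,[g_0])=0$ for every conformal class, and that the same holds on twisted spheres.

We do not decide whether some simply connected manifold has positive minimal entropy: our constant depends on the conformal class.

Here is the difficulty in Question I. A conformal factor of small volume makes most curves short, and for the fundamental group this suffices. But a cycle in the loop space is as long as its longest loop, and we need cycles of every dimension, with a bound that is linear in the dimension. Frankel and Katz \cite{FK} showed that even one-parameter families cannot be controlled by the diameter. Curvature-free estimates are known for one-parameter families on surfaces \cite{LNR}. In all dimensions, Nabutovsky and Rotman \cite{NR} bound the length of the $k$-th geodesic by a quadratic function of $k$ times the diameter, which does not give exponential growth. Robustness of entropy under $C^0$ changes of the metric is studied in \cite{ADMM}. It matters that our factor is a function on $M$: if one may multiply the contact form by any positive function on the unit sphere bundle, the normalized entropy always collapses \cite{AASS}.

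The paper is organized as follows. In Section 2 we construct a map of a cube whose coordinates are Cantor staircases, chosen to be out of phase with one another at every scale. It sends every diagonal line to a path made of dyadic edges, with a bounded number of edges of each size. This reduces the control of arbitrary families of loops to the control of countably many fixed edges. In Section 3 we make these edges short by an averaging argument, of the kind used by White \cite{W} for Sobolev maps, and deduce the main theorem. Section 4 shows that the threshold for the exponent is sharp and answers Question II. There we borrow from \cite{BP} the idea of diluting entropy with a long cylinder, together with the weighted Jacobi field estimate of Manning that is used there.

\section{\em Some properties of a staircase map}

Let $K$ be a finite simplicial complex of dimension $m\geq1$ with $N$ vertices, realized in the standard simplex of $\R^N$. The map $x\mapsto x/\max_a x_a$ is a bi-Lipschitz homeomorphism of $K$ onto a union of faces of the cube $[0,1]^N$. We identify $K$ with this union, and take a vertex as base point. Every finite CW complex is homotopy equivalent to a simplicial complex of the same dimension \cite[Theorem 2C.5]{H}, so nothing is lost by considering only such $K$.

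A {\em $j$-edge} is a segment in $K$ of length $2^{-j}$, parallel to a coordinate axis, with endpoints in $2^{-j}\Z^N$. Each $j$-edge lies in a face of $K$, so
\begin{equation}
\#\{j\hbox{-edges}\}\leq C_K\,2^{jm}. \label{edges}
\end{equation}
For a Lipschitz map $F:K\to(M,g)$, let $\omega_j(F)$ be the largest length of the curves $F|_e$, where $e$ is a $j$-edge. Put
\[ \omega(F)=\sum_{j\geq0}\omega_j(F). \]

Set $\theta=1/(3N+1)$. For each $a\in\{1,\dots,N\}$ we define a Cantor set. Its only interval of level $0$ is $[1/3,2/3]$. An interval $[x,x+\ell]$ of level $j$ has two children of level $j+1$, namely
\[ [x,\,x+\theta\ell]\qquad\hbox{and}\qquad[x+3a\theta\ell,\,x+(3a+1)\theta\ell]. \]
We call all these intervals {\em $a$-intervals}. Let $\varphi_a:\R\to[0,1]$ be the distribution function of the probability measure that gives mass $2^{-j}$ to each $a$-interval of level $j$. It is continuous and nondecreasing. It maps each $a$-interval of level $j$ onto a dyadic interval of length $2^{-j}$. Outside these intervals it is locally constant, with values in $2^{-j}\Z$.

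\begin{Lemma}\label{phase}
Let $a\neq b$, let $\iota$ be an isometry of $\R$ and let $j\geq0$. There is at most one pair $(I,J)$ such that $I$ is an $a$-interval of level $j$, $J$ is a $b$-interval of level $j$, and $I\cap\iota(J)\neq\emptyset$.
\end{Lemma}

\PROOF This is clear for $j=0$. Suppose that it holds for $j-1$ and that $(I_1,J_1)$, $(I_2,J_2)$ are two different such pairs of level $j$. Then $I_1,I_2$ have the same parent, and so do $J_1,J_2$.

Let $\lambda$ be the common length of the intervals of level $j$. The centres of $I_1$ and $I_2$ differ by some $\alpha\in\{0,\pm3a\lambda\}$. Those of $\iota(J_1)$ and $\iota(J_2)$ differ by some $\beta\in\{0,\pm3b\lambda\}$. Since $a\neq b$ and $(\alpha,\beta)\neq(0,0)$, we have $|\alpha-\beta|\geq3\lambda$. But the centres of two intersecting intervals are within $\lambda$ of each other, so $|\alpha-\beta|\leq2\lambda$.
\QED

Let $U$ be the open $1/3$-neighbourhood of $K$ in $\R^N$ for the maximum norm, and define
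\[ \Phi(y_1,\dots,y_N)=(\varphi_1(y_1),\dots,\varphi_N(y_N)). \]
Suppose that $y$ is within $1/3$ of a face $Q$ of $K$. Any coordinate that is identically $0$ or $1$ on $Q$ takes the same value at $\Phi(y)$, so $\Phi(y)\in Q$. Hence $\Phi(U)\subset K$. Moreover $\Phi$ preserves each face of $K$, so $\Phi|_K$ is homotopic to the identity by a linear homotopy that fixes the vertices.

A segment in $\R^N$ is {\em diagonal} if it is parallel to a vector $\ep\in\{\pm1\}^N$. The next result is the key step of the paper.

\begin{Proposition}\label{diagonal}
If $F:K\to M$ is Lipschitz and $\sigma$ is any diagonal segment in $U$, then
\[ {\rm length}(F\circ\Phi\circ\sigma)\leq2N(N+1)\,\omega(F). \]
\end{Proposition}

\PROOF Write $\sigma(t)=x+t\ep$ for $t\in[t_0,t_1]$, and let $c=\Phi\circ\sigma$. An {\em $a$-window of level $j$} is a set $\{t\in\R:x_a+t\ep_a\in I\}$, where $I$ is an $a$-interval of level $j$. We consider only windows that meet $[t_0,t_1]$.

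Call an $a$-window {\em crowded} if it contains $t_0$ or $t_1$, or if it meets a $b$-window of the same level with $b\neq a$. Otherwise call it {\em free}. By Lemma \ref{phase}, the number of crowded windows of each level is at most
\[ 2N+N(N-1)=N(N+1). \]
The children of a free window are free. Call a free window {\em maximal} if it has level $0$ or its parent is crowded. There are at most $2N(N+1)$ maximal free windows of each level. They are pairwise disjoint, because a free $a$-window of level $j$ misses every $b$-window of level $\geq j$ with $b\neq a$.

On a free $a$-window of level $j$, the coordinates $c_b$ with $b\neq a$ are constant and belong to $2^{-j}\Z$. The coordinate $c_a$ runs monotonically through a dyadic interval of length $2^{-j}$. Thus $c$ traverses one $j$-edge, and this part of $F\circ c$ has length at most $\omega_j(F)$.

Fix $k$ and remove from $[t_0,t_1]$ the maximal free windows of level at most $k$. On what remains, the monotone function $c_a$ can vary only inside crowded $a$-windows of level $k$. The remaining part of $c$ therefore has Euclidean length at most $N(N+1)2^{-k}$. Hence
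\[ {\rm length}(F\circ c)\leq2N(N+1)\sum_{j\leq k}\omega_j(F)+N(N+1)\,{\rm Lip}(F)\,2^{-k}. \]
Now let $k\to\infty$.
\QED

By a {\em family} of paths we mean a continuous map from a compact space to a path space with the compact-open topology. We shall use the following reparametrization. Suppose that a family consists of polygons, or broken geodesics, with $k$ sides of lengths $\ell_1,\dots,\ell_k$. Given $\eta>0$, allot to the $i$-th side a share of $[0,1]$ proportional to $\ell_i+\eta/k$. This gives a homotopic family whose speed is at most $\sum\ell_i+\eta$.

\begin{Proposition}\label{families}
There is a constant $C_N$ with the following property. Let $F:K\to M$ be Lipschitz, and let $(\gamma_z)$ be a family of based loops in $K$ of length at most $L$. Then $(F\circ\gamma_z)$ is homotopic to a family of based broken geodesics of length at most $C_N(L+1)\,\omega(F)$.
\end{Proposition}

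Note that the bound does not depend on the dimension of the family.
\medskip

\PROOF Choose a basis $\ep^1,\dots,\ep^N$ of $\R^N$ inside $\{\pm1\}^N$. Choose $\delta\in(0,1/12)$, depending only on $N$, such that every vector of norm at most $\delta$ has the form $\sum c_a\ep^a$ with $\sum|c_a|<1/12$.

We first deform $(\gamma_z)$ inside $U$. Take a subdivision of $[0,1]$ so fine that every piece of every $\gamma_z$ has diameter less than $1/12$, and pass linearly to the inscribed polygons. They have length at most $L$ and lie within $1/12$ of $K$. Reparametrize them to have speed at most $L+1$.

Next divide $[0,1]$ into $k=\lceil(L+1)/\delta\rceil$ equal parts. On each part write the increment of the loop as $\sum c_a\ep^a$, and replace the piece by the polygon with successive sides $c_1\ep^1,\dots,c_N\ep^N$. The $c_a$ depend continuously on $z$. The old and new pieces both lie within $1/6$ of one point of $K$ in the maximum norm, so the linear homotopy between them stays in $U$. We obtain a family $(\gamma'_z)$, homotopic to $(\gamma_z)$ in $U$, in which each loop consists of $Nk$ diagonal segments.

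The families $(F\circ\gamma_z)$, $(F\circ\Phi\circ\gamma_z)$ and $(F\circ\Phi\circ\gamma'_z)$ are homotopic. By Proposition \ref{diagonal}, the loops of the last one have length at most $2N^2(N+1)k\,\omega(F)$. This family is equicontinuous. So for a fine enough subdivision of $[0,1]$ it is homotopic to the family of inscribed broken geodesics, which are no longer.
\QED

\section{\em The main theorem}

Let $(X,g_0)$ be a Riemannian manifold without boundary, not necessarily compact. For a smooth map $u:X\to(M,g)$, let $|du|$ be the operator norm of its derivative, and put
\[ \|du\|_s=\Big(\int_X|du|^s\,d\Vol_{g_0}\Big)^{1/s}. \]
We consider only maps for which this is finite.

\begin{Lemma}\label{average}
Let $K$ be as in Section 2, let $f:K\to X$ be continuous and let $s>m=\dim K$. There is $C=C(K,f,X,g_0,s)$ such that, for every $(M,g)$ and every smooth $u:X\to M$, the map $u\circ f$ is homotopic to a Lipschitz map $F$ with
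\[ \omega(F)\leq C\,\|du\|_s. \]
\end{Lemma}

\PROOF We may assume that $f$ is Lipschitz. Embed $X$ in some $\R^D$ and let $\pi$ be the projection of a tubular neighbourhood onto $X$. Choose a closed ball $B\subset\R^D$ about $0$ so small that $W=f(K)+B$ lies in this neighbourhood. For $v\in B$ put
\[ f_v(x)=\pi(f(x)+v),\qquad F_v=u\circ f_v. \]
The maps $f_v$ are homotopic to $f$ and have a common Lipschitz constant $\Lambda$.

Write $\bf E$ for the mean over $v\in B$. Since $\pi$ is a submersion and $W$ is compact, $\pi$ sends Lebesgue measure on $W$ to a measure with bounded density on $X$. So there is a constant $A$, independent of $u$ and $g$, with
\[ {\bf E}\,|du|^s(f_v(x))\leq A\,\|du\|_s^s\qquad\hbox{for all }x\in K. \]
For a $j$-edge $e$, H\"older's inequality gives
\[ {\bf E}\,{\rm length}(F_v|_e)^s\leq\Lambda^s2^{-j(s-1)}\int_e{\bf E}\,|du|^s(f_v(x))\,dx\leq A\Lambda^s2^{-js}\|du\|_s^s. \]
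We bound the maximum over the $j$-edges by the sum, and use (\ref{edges}):
\[ {\bf E}\,\omega_j(F_v)\leq\big({\bf E}\,\omega_j(F_v)^s\big)^{1/s}\leq(AC_K)^{1/s}\Lambda\,2^{-j(1-m/s)}\|du\|_s. \]
Since $s>m$, summing over $j$ gives ${\bf E}\,\omega(F_v)\leq C\|du\|_s$. Take $F=F_v$ for a $v$ at which $\omega(F_v)$ does not exceed its mean.
\QED

We need Gromov's theorem in the following form \cite{G}; a proof for complexes is contained in the proof of \cite[Lemma 2.1]{PP2}. Fix any field of coefficients.

\begin{Lemma}\label{gromov}
If $K$ is simply connected, there is a constant $C'_K$ such that every class in $H_i(\Omega K)$ is represented by a cycle of loops of length at most $C'_K\,i$.
\end{Lemma}

For a map $f$ from a finite simply connected complex $K$ to $M$, let $R_i(f)$ be the rank of the induced map $H_i(\Omega K)\to H_i(\Omega M)$. It depends only on the free homotopy class of $f$. As in \cite{PP2}, set
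\[ R(f)=\limsup_{i\to\infty}\frac1i\log\sum_{j\leq i}R_j(f). \]

\begin{Theorem}\label{main}
Let $K$ be a finite simply connected complex of positive dimension, let $f:K\to X$ be continuous and let $s>\dim K$. There is $C=C(K,f,X,g_0,s)$ with the following property. For every closed Riemannian manifold $(M,g)$, every smooth $u:X\to M$, every pair $p\neq q$ of non-conjugate points of $M$ and every $i\geq0$,
\begin{equation}
n_T(p,q)\geq\sum_{j\leq i}R_j(u\circ f)\quad\hbox{ if }\quad T>C(i+1)\|du\|_s+2\diam(g). \label{count}
\end{equation}
Consequently
\begin{equation}
R(u\circ f)\leq C\,h_{top}(g)\,\|du\|_s. \label{entropy}
\end{equation}
\end{Theorem}

\PROOF Let $F$ be given by Lemma \ref{average}. For each $j\leq i$, choose $R_j(u\circ f)$ classes in $H_j(\Omega K)$ whose images under $F$ are linearly independent. By Lemma \ref{gromov} and Proposition \ref{families}, these images are represented by cycles of broken geodesic loops of length at most $C(i+1)\|du\|_s$.

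Join the base point to $p$ and to $q$ by minimizing geodesics, and reparametrize as in Section 2. We obtain cycles in the space of paths from $p$ to $q$ with energy $\int_0^1|\dot\gamma|^2\,dt<T^2$. They are independent in the homology of the whole path space, hence also in the homology of this sublevel set. Since $p$ and $q$ are not conjugate, the energy is a Morse function whose critical points are the geodesics. The Morse inequalities \cite{Mi} now give (\ref{count}).

Almost every pair is non-conjugate, and (\ref{count}) is uniform in the pair. Integrating it and using (\ref{mane}) gives (\ref{entropy}).
\QED

We can now answer Question I. For two metrics $g_0,g$ on $M$, the function $\rho_g$ of the Introduction is $|du|$, where $u:(M,g_0)\to(M,g)$ is the identity.

\begin{Theorem}\label{conformal}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\pi_1(M)$ is finite, the universal cover of $M$ is rationally hyperbolic, and $s>n-2$;
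\item[(b)] $\pi_1(M)$ is infinite, $R(f)>0$ for some field and some map $f$ from a finite simply connected complex to $M$, and $s>n-1$;
\item[(c)] $\pi_1(M)$ has exponential growth, and $s>1$.
\end{itemize}
Then for every metric $g_0$ there is $c>0$ such that every metric $g$ on $M$ satisfies
\[ h_{top}(g)\geq\frac c{\|\rho_g\|_{L^s(g_0)}}\qquad\hbox{and}\qquad\limsup_{T\to\infty}\frac1T\log n_T(p,q)\geq\frac c{\|\rho_g\|_{L^s(g_0)}} \]
for all non-conjugate $p\neq q$. In particular $E(M,[g_0])>0$ for every conformal class on $M$.
\end{Theorem}

Case (c) needs only short generators, and is in essence the classical averaging argument (cf.\ \cite{K}). We include it for use in Corollary \ref{lowdim}.
\medskip

\PROOF In cases (a) and (b) it suffices, by Theorem \ref{main} with $X=M$ and $u$ the identity, to find $f:K\to M$ with $R(f)>0$ and $\dim K<s$. Let $\widetilde M$ be the universal cover. Its loop space is the identity component of $\Omega M$, so we may look for a map to $\widetilde M$.

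(a) Let $M^\circ$ be $\widetilde M$ with an open ball removed. It is simply connected. By Poincar\'e duality, its integral homology vanishes above degree $n-2$ and is free in degree $n-2$. So it is homotopy equivalent to a finite complex $K$ of dimension at most $n-2$ \cite[Proposition 4C.1]{H}.

The algebra $H^*(\widetilde M;\Q)$ is not generated by one element, since otherwise $\pi_*(\widetilde M)\otimes\Q$ would have dimension at most two. Under this hypothesis, Halperin and Lemaire \cite[Theorem 5.1]{HL} proved that $\pi_*(M^\circ)\otimes\Q\to\pi_*(\widetilde M)\otimes\Q$ is onto. By the Milnor--Moore theorem, $H_*(\Omega K;\Q)\to H_*(\Omega\widetilde M;\Q)$ is onto too. The partial sums of the Betti numbers of the target grow exponentially \cite[Section 33]{FHT}. Thus $R(f)>0$ for the natural map $f:K\to\widetilde M$.

(b) Here $\widetilde M$ is neither compact nor contractible, so $n\geq3$. Being an open manifold, $\widetilde M$ is homotopy equivalent to a complex $Y$ of dimension at most $n-1$. The given map lifts, and hence factors up to homotopy through a finite connected subcomplex $Y_0\subset Y$. Attach finitely many $2$-cells to $Y_0$ to obtain a simply connected complex $K$. Since $Y$ is simply connected, the inclusion of $Y_0$ extends to a map $K\to Y$. The given map factors through this one, which therefore has $R>0$. Finally $\dim K\leq n-1$.

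(c) Apply Lemma \ref{average} to a wedge of circles that represents a finite generating set of $\pi_1(M)$. The generators are then represented by loops at a common point, of length at most $C\|\rho_g\|_{L^s}$. Every homotopy class of paths from $p$ to $q$ contains a shortest geodesic. So for $T>Ci\|\rho_g\|_{L^s}+2\diam(g)$, the number $n_T(p,q)$ is at least the number of elements of word length at most $i$. Now use (\ref{mane}).

The exponent $s=n$ is allowed in all three cases, and $\|\rho_g\|_{L^n(g_0)}=\Vol(g)^{1/n}$ when $g$ is conformal to $g_0$. This gives the last assertion.
\QED

\begin{Corollary}\label{lowdim}
Let $n=4$ or $5$, and suppose that $E(M,[g_0])=0$ for some conformal class. Then $\pi_1(M)$ has subexponential growth, and $\widetilde M$ has the rational homotopy type of a finite rationally elliptic complex. In particular, every conformal class on a simply connected $4$-manifold with $b_2\geq3$ has $E>0$.
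\end{Corollary}

\PROOF The growth is subexponential by case (c). If $\pi_1(M)$ is finite, use case (a). If it is infinite, Paternain and Petean show that the topological hypothesis of (b) holds unless $\widetilde M$ is as stated \cite[proofs of Theorems A and C]{PP2}.
\QED

Theorem \ref{conformal} also measures how far from a conformal class one must go to make the entropy small. Let $J_g=d\Vol_g/d\Vol_{g_0}$, and let $D_g=\rho_g^n/J_g\geq1$ be the conformal distortion of $g$.

\begin{Corollary}
Let $M$ be simply connected and rationally hyperbolic, and let $r>(n-2)/2$. For every $g_0$ there is $c>0$ such that all metrics $g$ on $M$ satisfy
\[ \ent(g)^n\,\|D_g\|_{L^r(g_0)}\geq c. \]
\end{Corollary}

\PROOF Put $s=nr/(r+1)$, so that $n-2<s<n$. H\"older's inequality applied to $\rho_g^s=J_g^{s/n}D_g^{s/n}$ gives $\|\rho_g\|_{L^s}^n\leq\Vol(g)\,\|D_g\|_{L^r}$. Now use Theorem \ref{conformal}(a).
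\QED

Since $X$ need not be compact in Theorem \ref{main}, only the conformal structure near $f(K)$ matters. For instance, a simply connected $4$-manifold with $b_2\geq3$ contains a $2$-complex with the following property. If the conformal class is fixed on any neighbourhood of it, then $\ent(g)$ has a positive lower bound, however $g$ is chosen elsewhere.

\section{\em Examples}

We first observe that the condition $s>\dim K$ in Theorem \ref{main} cannot be replaced by any lower threshold. Let $m\geq2$ and $X=M=(S^m\times S^m)\#(S^m\times S^m)$, with a fixed metric. Let $f$ be the inclusion of its $m$-skeleton $K$, a wedge of four spheres. This manifold is rationally hyperbolic, so $R(f)>0$ as in the proof of Theorem \ref{conformal}(a).

White \cite{W} proved that a map which is null-homotopic on the $\lfloor s\rfloor$-skeleton is homotopic to smooth maps $u$ with $\|du\|_s$ arbitrarily small. For $1\leq s<m$ this applies to the identity of $M$, so (\ref{entropy}) fails. We do not know what happens for $s=m$.

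The rest of the section answers Question II. Let $M$ be a {\em twisted sphere}, that is, a closed manifold carrying a Morse function with exactly two critical points. Let $g_0$ be any metric on $M$. We shall shrink all of $M$, except a small neighbourhood of one point, to a region that traps no geodesics. We then stretch that neighbourhood into a long capped cylinder. Below, $C$ denotes various constants that depend only on $(M,g_0)$ and on choices made once and for all.

Fix $o\in M$ and normal coordinates $x$ at $o$, so that
\begin{equation}
g_0=dx^2+\sum A_{ij}(x)\,dx_idx_j,\qquad A_{ij}(x)=O(|x|^2). \label{normal}
\end{equation}
Put $z=x/|x|^2$ and $B_\delta=M\setminus\{|x|<\delta\}$.

\begin{Lemma}\label{bubble}
There is a complete metric $g_1$ on $M\setminus\{o\}$, conformal to $g_0$ and equal to $|x|^{-4}g_0$ near $o$, with the following properties for all small $\delta$.

(1) The set of times that a geodesic spends in $B_\delta$ is an interval.

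(2) For every Jacobi field $Y$ along a unit speed geodesic, $|Y|^2+|Y'|^2$ changes by a factor of at most $\delta^{-C}$ on this interval.
\end{Lemma}

\PROOF Start with any metric $g_1$ that is conformal to $g_0$ and equals $|x|^{-4}g_0$ near $o$. By (\ref{normal}), the $j$-th derivatives of $g_1-dz^2$ in the coordinates $z$ are $O(|z|^{-2-j})$. Thus the curvature is $O(|z|^{-4})$, and $\Hess|z|^2\geq g_1$ for large $|z|$.

By the Morse lemma and the disc theorem, there is a Morse function $\psi_0$ with two critical points that has its maximum at $o$ and equals $-|x|^2$ near $o$. The function $\psi=-1/\psi_0$ is positive and proper on $M\setminus\{o\}$, and equals $|z|^2$ for large $|z|$. Its only critical point is a nondegenerate minimum. So $\Hess\psi$ is positive definite near the minimum and near infinity.

If we replace $g_1$ by $e^{2w(\psi)}g_1$, the restriction of $\Hess\psi$ to $\ker d\psi$ increases by $w'(\psi)|\nabla\psi|^2g_1$. Take $w$ nondecreasing, zero for large values, and with $w'$ large on the remaining compact range of regular values. For the new metric, still called $g_1$, every critical point of $\psi$ along a geodesic is a nondegenerate minimum. This proves (1).

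No geodesic ray stays in a compact set. Otherwise the flow would have a compact invariant set, and a vector maximizing $\psi$ on that set would give a geodesic along which $\psi$ has a maximum. By compactness, the time that geodesics spend in a given sublevel set of $\psi$ is uniformly bounded.

Let $\gamma$ be a unit speed geodesic, let $t_0$ be the time at which $\psi\circ\gamma$ is least, and put $\tau=1+|t-t_0|$. Since $\Hess\psi\geq g_1$ outside a fixed sublevel set, we obtain $\psi(\gamma(t))\geq\tau^2/C$. Hence the curvature at $\gamma(t)$ is at most $C\tau^{-2}$, and $\tau\leq C/\delta$ while $\gamma$ is in $B_\delta$. By the Jacobi equation, $e=\tau^{-2}|Y|^2+|Y'|^2$ satisfies $|e'|\leq Ce/\tau$. Integration gives (2).
\QED

Next we describe the cylinder. For large $d$, let $S_d$ be the sphere of revolution with metric
\[ \hat g=dl^2+r(l)^2g_{S^{n-1}},\qquad0\leq l\leq d+6, \]
where $r(l)=r(d+6-l)$, $r(l)=l$ on $[0,2]$, and $r$ is constant on $[3,d+3]$. On $[2,3]$ we require $r''=-\kappa r$, where $\kappa\geq0$ is a fixed smooth bump function that first increases and then decreases. To arrange $r'(3)=0$, multiply any such bump by the smallest positive constant for which $r'$ acquires a zero. The curvature of $\hat g$ and its derivatives are bounded independently of $d$.

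\begin{Lemma}\label{cylinder}
Let ${\cal R}(t)$ be the matrix of the Jacobi equation, in a parallel orthonormal frame, along a unit speed geodesic of $S_d$. Suppose that
\[ Y''+({\cal R}(t)+{\cal P}(t))Y=0,\qquad\|{\cal P}(t)\|\leq d^{-2}. \]
Then $|Y|^2+|Y'|^2$ changes by a factor of at most $d^{\,C}$ on any interval of length at most $2d$.
\end{Lemma}

\PROOF The geodesic lies in a totally geodesic surface of revolution. In a parallel frame adapted to this surface, $\cal R$ is diagonal. With $\kappa=-r''/r$, each diagonal entry $k_i$ is $0$, or $\kappa$, or
\[ \kappa\,\dot l^{\,2}+(1-r'^2)\,(1-\dot l^{\,2})\,\max(r,2)^{-2}. \]
Clairaut's relation reads $\dot l^{\,2}=1-J^2/r^2$ with $J$ constant. It shows that either $l$ is constant, or the geodesic crosses the whole cylinder between successive turning points of $l$. So each factor in these expressions is nonnegative and bounded, and our interval splits into at most $C$ pieces on which all the factors are monotone.

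Add $d^{-2}$ to every factor, and add $d^{-2}$ to each resulting expression. This gives functions $\tilde k_i\geq d^{-2}$ with $|\tilde k_i-k_i|\leq Cd^{-2}$. For positive functions, the total variation of the logarithm of a sum or a product is at most the sum of the total variations of the logarithms of its terms. Hence $\log\tilde k_i$ has total variation at most $C\log d$.

Put $e=\sum_i(y_i'^2+\tilde k_iy_i^2)$, where $y_i$ are the components of $Y$. Since $|Y|\,|Y'|\leq d\,e$, we have
\[ |e'|\leq\Big(\sum_i|(\log\tilde k_i)'|+\frac Cd\Big)e. \]
Thus $e$ changes by a factor of at most $d^{\,C}$. Finally, $e$ agrees with $|Y|^2+|Y'|^2$ up to a factor $Cd^2$.
\QED

\begin{Theorem}\label{spheres}
If $M$ is a twisted sphere, and in particular if $M=S^n$, then $E(M,[g_0])=0$ for every conformal class.
\end{Theorem}

\PROOF Let $\delta=d^{-A}$, where $A$ is a large constant to be chosen, and put $\zeta=\delta z$. Identify $S_d$ minus the pole $l=d+6$ conformally with the space $\R^n$ of the variable $\zeta$, in such a way that $|\zeta|=l$ for $l\leq2$. Then $\hat g=\mu^2d\zeta^2$, where $\mu=r/|\zeta|$ equals $1$ for $|\zeta|\leq2$. Regard $\mu$ as a function on $M\setminus\{o\}$ that is equal to $1$ on $B_{\delta/2}$, and define
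\[ g=\mu^2\delta^2g_1. \]

Consider the region $V=\{|x|\leq2\delta\}=\{l\geq1/2\}$. On it we have $\hat g=\nu^2dx^2$ and $g=\nu^2g_0$, where $\nu=r/|x|$. The function $\nu$ is constant on the flat disc $l\geq d+4$ around $o$. So $g$ is a smooth metric on $M$, conformal to $g_0$. By (\ref{normal}),
\begin{equation}
\|g-\hat g\|_{C^3(V,\hat g)}\leq C\delta^2. \label{close}
\end{equation}
To see this, use the coordinates $(\log|x|,x/|x|)$ where $r\geq1/2$, and the coordinates $\nu x$ on the flat disc around $o$. On $B_{\delta/2}$ we have $g=\delta^2g_1$. It follows that $\Vol(g)\leq Cd$.

Let $\phi_t$ and $\hat\phi_t$ be the geodesic flows of $g$ and $\hat g$ on the tangent bundles. Suppose that $v$ is a $g$-unit vector whose geodesic stays in $V$ up to a time $t\leq d$. By (\ref{close}), the generators of the two flows differ by at most $C\delta^2$ along this orbit. By Lemma \ref{cylinder} with ${\cal P}=0$, the curve $\tau\mapsto\hat\phi_{t-\tau}(\phi_\tau v)$, $0\leq\tau\leq t$, has speed at most $\delta^2d^{\,C}$. Therefore
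\begin{equation}
{\rm dist}(\phi_tv,\hat\phi_tv)\leq\delta^2d^{\,C}. \label{follow}
\end{equation}
By (\ref{close}) and (\ref{follow}), parallel frames along the two geodesics can be chosen within $\delta^2d^{\,C}$ of each other. The matrices of the two Jacobi equations then differ by at most $\delta^2d^{\,C}$. These constants do not depend on $A$, and we fix $A$ so large that all the errors are at most $d^{-2}$. Lemma \ref{cylinder} now gives $\|d\phi_t(v)\|\leq d^{\,C}$. From here on $C$ may depend on $A$.

For a geodesic segment inside $B_\delta$, Lemma \ref{bubble} and rescaling give $\|d\phi_t(v)\|\leq\delta^{-C}$. This too is a fixed power of $d$.

Finally, suppose that a geodesic leaves $B_\delta$ at time $0$, so that $l=1$ and $\dot l\geq0$ at that time. We claim that it does not return by time $d$. For $t\leq1/2$ it stays in the region where $g=\delta^2g_1$, and Lemma \ref{bubble}(1) applies. The $\hat g$-geodesic with the same initial vector starts as a straight line, and $l$ increases along it until it has crossed the cylinder. So it has $l>1.1$ for $1/2\leq t\leq d$. By (\ref{follow}), the $g$-geodesic remains in $V$ and outside $B_\delta$ for these times, which proves the claim.

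Every geodesic segment of length $d$ is therefore a union of at most five segments, each contained in $V$ or in $B_\delta$. Hence $\sup\|d\phi_d\|\leq d^{\,C}$ on the unit sphere bundle. The standard bound for entropy in terms of the Lipschitz constant yields
\[ h_{top}(g)\leq\frac{2n-1}{d}\log\sup\|d\phi_d\|\leq\frac{C\log d}{d}. \]
Thus $\ent(g)\leq C\,d^{\,1/n-1}\log d$, which tends to $0$ as $d\to\infty$.
\QED

So no conformal structure on a sphere, however irregular, keeps the normalized entropy away from zero, while on a rationally hyperbolic manifold every conformal structure does.

\end{document}
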